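# A short proof of Hofer's metric discrepancy bound for digital Kronecker–Halton sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofer proved that a $t$-dimensional polynomial Halton sequence, combined with almost any one-dimensional digital Kronecker sequence, satisfies $ND_N\ll(\log N)^{t+1+\varepsilon}$. We give a short, self-contained proof that uses linear algebra, a union bound and one fractional moment, and no continued fractions. The same argument allows $s$ Kronecker coordinates and gives the stronger bound $(\log N)^{s+t}(\log\log N)^{2+\varepsilon}$. We also give short proofs of the other three theorems of Hofer's paper, and improve one of them by a factor $(\log N)^2$.

## 1. Introduction

### The sequences

Fix a prime $p$ and identify $\mathbb F_p$ with $\{0,\dots,p-1\}$. Identify the integer $n=\sum n_ip^i$, written in base $p$, with the polynomial $\sum n_iX^i\in\mathbb F_p[X]$. For $f\in\mathbb F_p((X^{-1}))$, let $[f]_a$ denote the coefficient of $X^{-a}$ in $f$.

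Laurent series $L_1,\dots,L_s$ define the *Kronecker coordinates*
$$x_n^{(i)}=\sum_{a\ge1}[nL_i]_a\,p^{-a}.$$
Monic, nonconstant, pairwise coprime polynomials $b_1,\dots,b_t$ define the *Halton coordinates*. Write $n=\sum_{a\ge0}c_ab_j^a$ in $\mathbb F_p[X]$ with $\deg c_a<\deg b_j$, read each $c_a$ as an integer, and put
$$y_n^{(j)}=\sum_{a\ge0}c_a\,p^{-(a+1)\deg b_j}.$$
The *Kronecker–Halton sequence* is $z_n=(x_n^{(1)},\dots,x_n^{(s)},y_n^{(1)},\dots,y_n^{(t)})$. Its dimension is $r=s+t$.

We assume that no $L_i$ lies in $\mathbb F_p(X)$, which excludes only countably many series. Then $nL_i$ is zero or irrational, so its coefficients are not eventually equal to $p-1$. Hence the $[nL_i]_a$ are the ordinary base-$p$ digits of $x_n^{(i)}$, and $z_n\in[0,1)^r$.

For an axis-parallel box $J\subseteq[0,1)^r$ of volume $|J|$, put
$$E_N(J)=\#\{0\le n<N:z_n\in J\}-N|J|.$$
The discrepancy $D_N$ is defined by $ND_N=\sup_J|E_N(J)|$. The star discrepancy $D_N^*$ uses only boxes anchored at the origin. Inclusion–exclusion gives $D_N\le2^rD_N^*$.

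Let $\mathcal H$ be the group of series $\sum_{a\ge1}c_aX^{-a}$. Under its Haar probability measure, the coefficients are independent and uniform in $\mathbb F_p$. Implied constants may depend on $p$, the $b_j$, the $L_i$ and $\varepsilon$, but on nothing else.

### Previous results

We take the metric theorem, which has the longest proof in [4], as the main result of that paper.

**Theorem H** (Hofer [4, Theorem 4]). *Let $s=1$ and $t\ge1$. For almost all $L_1\in\mathcal H$ and all $\varepsilon>0$, we have $ND_N\ll(\log N)^{t+1+\varepsilon}$ for $N\ge2$.*

Hofer's proof uses five lemmas and two propositions. It cuts subsequences into nets at every scale and bounds their discrepancies by the partial quotients of all the series $b_1^{l_1}\cdots b_t^{l_t}L_1$. It then uses the metric theory of continued fractions to remove an exceptional set and to estimate integrals over its complement. I know of no other proof. The later papers of Robertson [12] and Hofer [5] treat special series that come from counterexamples to the $X$-adic Littlewood conjecture.

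Without Halton coordinates, Larcher [6] proved $ND_N\ll(\log N)^s(\log\log N)^{2+\varepsilon}$ almost everywhere. In that case Larcher and Pillichshammer [9] showed that, almost everywhere, $ND_N\gg(\log N)^s\log\log N$ for infinitely many $N$. For classical Halton–Kronecker sequences over the reals, Larcher [7] proved the metric bound $(\log N)^{s+t+\varepsilon}$ using the methods of Beck [1].

### What is new

The main contribution is the proof, in Section 2, of the following theorem. It contains both Theorem H and Larcher's bound from [6].

**Theorem 1.** *Let $s\ge1$ and $t\ge0$. For almost all $(L_1,\dots,L_s)\in\mathcal H^s$ and all $\varepsilon>0$,*
$$ND_N\ll(\log N)^{s+t}(\log\log N)^{2+\varepsilon}\qquad(N\ge3).$$

Two choices make the proof short.

1. We subdivide the box, and never split the range of $n$ according to the digits of $N$. The error of each elementary piece is bounded for all $N$ at once by a single rank condition. This replaces the nets and the continued fractions.
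2. We add these bounds using a moment of order less than one. This replaces the exceptional set and the truncated integrals, and it needs no independence between the pieces.

The individual tools are classical. Decomposition into elementary boxes goes back at least to Halton [3]. The translation between ranks and Diophantine conditions, and its probabilistic use, are standard for digital sequences [8, 11]; see also [2] for random Hankel nets. Boxes with bounded error for digital Kronecker sequences were studied by Levin [10]. Passing from a tail bound of order $1/x$ to moments of order less than one is Kolmogorov's familiar device. Everything needed for Theorem 1 is proved below, apart from textbook algebra and probability.

Section 3 proves the remaining theorems of [4].

**Theorem 2.**

**(a)** *If $1,L_1,\dots,L_s$ are linearly independent over $\mathbb F_p(X)$, then $D_N\to0$.*

**(b)** *Let $s=1$ and $t\ge1$. If the partial quotients of the irrational series $L_1$ have bounded degrees, then $ND_N\ll\sqrt N(\log N)^{t-1}$ for $N\ge2$.*

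**(c)** *Let $p=2$, $s=t=1$, $b_1=X$ and $L_1=[0;X,X^2,X,X^2,\dots]$. Then $ND_N\ge\sqrt{N/2}$ for infinitely many $N$.*

Parts (a) and (c) are Theorems 1 and 3 of [4]. Part (b) improves Theorem 2 of [4], which has $(\log N)^{t+1}$. By (c), it is best possible for $t=1$. To my knowledge, Theorem 1 for $t\ge1$ and the exponent in (b) are new.

## 2. Proof of Theorem 1

Put $q_1=\dots=q_s=p$ and $q_{s+j}=p^{\deg b_j}$. A *cell of shape* $k\in\mathbb Z_{\ge0}^r$ is a box
$$\prod_{i=1}^r\big[a_iq_i^{-k_i},(a_i+1)q_i^{-k_i}\big),\qquad a_i\in\mathbb Z,\quad 0\le a_i<q_i^{k_i}.$$
Let $\Delta_k(N)$ be the maximum of $|E_N(I)|$ over the cells $I$ of shape $k$.

### From boxes to cells

**Lemma 1.** *For all integers $M,N\ge1$,*
$$ND_N\ll Np^{-M}+\sum_{k\in\{1,\dots,M\}^r}\Delta_k(N).$$

*Proof.* Let $0\le a\le q^M$ be an integer. By base-$q$ expansion, $[0,aq^{-M})$ is a disjoint union of $q$-adic intervals of lengths $q^{-1},\dots,q^{-M}$, with at most $q$ of each length. Taking products, every box $J=\prod_i[0,a_iq_i^{-M})$ satisfies $|E_N(J)|\le q_1\cdots q_r\sum_k\Delta_k(N)$. An arbitrary anchored box lies between two such boxes whose volumes differ by at most $rp^{-M}$. Hence
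$$ND_N^*\le rNp^{-M}+q_1\cdots q_r\sum_k\Delta_k(N).\qquad\square$$

### The error of one cell

Let $V_m$ be the space of polynomials of degree less than $m$. For a shape $k=(d_1,\dots,d_s,l_1,\dots,l_t)$, write
$$d=d_1+\dots+d_s,\qquad B=b_1^{l_1}\cdots b_t^{l_t},\qquad e=\deg B.$$
Cells of this shape have volume $p^{-d-e}$. Let $T_k$ be the least integer $\tau\ge0$ for which the system
$$\big[B(h_1L_1+\dots+h_sL_s)\big]_c=0\qquad(1\le c\le d+\tau)\tag{1}$$
has no nonzero solution $h\in V_{d_1}\times\dots\times V_{d_s}$. If there is no such $\tau$, put $T_k=\infty$.

**Lemma 2.** *For all $N$, we have $\Delta_k(N)\le p^{T_k}$.*

*Proof.* Assume that $\tau=T_k$ is finite. Prescribing the first $l_j$ base-$q_{s+j}$ digits of $y_n^{(j)}$ is the same as prescribing $n\bmod b_j^{l_j}$. So, by the Chinese remainder theorem, $z_n$ lies in a given cell $I$ of shape $k$ exactly when the linear map
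$$\Phi(n)=\Big(n\bmod B,\ \big([nL_i]_a\big)_{1\le i\le s,\ 1\le a\le d_i}\Big)\in\mathbb F_p[X]/(B)\times\mathbb F_p^d$$
takes one prescribed value.

We claim that the restriction of $\Phi$ to $V_m$ is surjective for $m=e+d+\tau$. For $1\le c\le d+\tau$, the polynomial $X^{c-1}B$ lies in $V_m$, and $\Phi(X^{c-1}B)=(0,v_c)$. The $(i,a)$ entry of $v_c$ is
$$[X^{c-1}BL_i]_a=[X^{a-1}BL_i]_c.$$
If a nonzero vector $(h_{i,a})$ were orthogonal to all the $v_c$, then $h_i=\sum_ah_{i,a}X^{a-1}$ would give a nonzero solution of (1). So the $v_c$ span $\mathbb F_p^d$, and $\Phi(V_m)$ contains $\{0\}\times\mathbb F_p^d$. Since $V_m$ also meets every residue class modulo $B$, the claim follows.

Therefore $\Phi$ takes each value exactly $p^\tau$ times on each coset of $V_m$. These cosets are the consecutive blocks of integers $[0,p^m),[p^m,2p^m),\dots$. As $p^m|I|=p^\tau$, complete blocks contribute nothing to $E_N(I)$. In the last, incomplete block, both the actual and the expected number of points in $I$ lie between $0$ and $p^\tau$. $\square$

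### A union bound

Now choose $(L_1,\dots,L_s)\in\mathcal H^s$ at random.

**Lemma 3.** *For every shape $k$ and every integer $\tau\ge0$, we have $\mathbb P(T_k>\tau)\le p^{-\tau}$.*

*Proof.* Fix $h\ne0$, say with $h_i\ne0$, and condition on all the series other than $L_i$. Let $w=\deg(Bh_i)$. Then $[Bh_iL_i]_c$ is a nonzero multiple of $[L_i]_{w+c}$ plus a linear combination of earlier coefficients of $L_i$. So each equation in (1) holds with probability $1/p$, given the preceding ones. Thus $h$ solves (1) with probability $p^{-d-\tau}$. There are fewer than $p^d$ choices of $h$. $\square$

### Conclusion

By Lemma 3, $T_k$ is finite almost surely, and $\mathbb P(T_k=\tau)\le p^{1-\tau}$. For $0<\theta<1$ this gives
$$\mathbb E\,p^{\theta T_k}\le\sum_{\tau\ge0}p^{\theta\tau+1-\tau}=\frac{p}{1-p^{-(1-\theta)}}\le\frac{2p}{1-\theta},$$
where we used $1-p^{-x}\ge1-2^{-x}\ge x/2$ for $0\le x\le1$.

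Put $S_M=\sum_{k\in\{1,\dots,M\}^r}p^{T_k}$. Since $x\mapsto x^\theta$ is subadditive, $S_M^\theta\le\sum_kp^{\theta T_k}$. Markov's inequality therefore gives, for $Y>0$,
$$\mathbb P(S_M>Y)\le\frac{2p\,M^r}{(1-\theta)\,Y^\theta}.$$
For each integer $u\ge2$, take
$$M=2^u,\qquad\theta=1-\frac1u,\qquad Y=M^ru^{2+\varepsilon}.$$
The right side becomes $2p\,Y^{1/u}u^{-1-\varepsilon}$. This is summable over $u$, because $Y^{1/u}\le2^{r+2+\varepsilon}$. By the Borel–Cantelli lemma, almost surely $S_{2^u}\le2^{ur}u^{2+\varepsilon}$ for all large $u$.

Given a large $N$, choose $u$ with $2^{u-1}<\log_pN\le2^u$. Lemmas 1 and 2 give
$$ND_N\ll1+S_{2^u}\ll(\log N)^r(\log\log N)^{2+\varepsilon}.$$
The finitely many remaining $N\ge3$ are absorbed into the constant. Taking $\varepsilon=1,\frac12,\frac13,\dots$ gives one set of full measure that works for all $\varepsilon>0$. This proves Theorem 1, and with it Theorem H. $\blacksquare$

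## 3. Proof of Theorem 2

### (a) Uniform distribution

For $h\ne0$, the series $B(h_1L_1+\dots+h_sL_s)$ is not a polynomial, so $h$ fails (1) once $\tau$ is large. Each shape admits only finitely many $h$, so every $T_k$ is finite. Lemmas 1 and 2 now give $\limsup_{N\to\infty}D_N\ll p^{-M}$ for every $M$. $\blacksquare$

### (b) Bounded partial quotients

Let the partial quotients of $L=L_1$ have degrees at most $K$. We use the following basic properties of the convergents $P/Q$ of $L$ [11, Appendix B]. They are in lowest terms and satisfy $\deg(L-P/Q)<-2\deg Q$. The degrees of their denominators start at $0$ and increase by between $1$ and $K$ at each step.

Given a polynomial $g\ne0$, take the first convergent with $\deg Q>\deg g$. Then $gP/Q$ is not a polynomial, so its fractional part has degree at least $-\deg Q$. On the other hand, $\deg(gL-gP/Q)<-\deg Q$. Hence $[gL]_c\ne0$ for some $c$ with $1\le c\le\deg Q\le\deg g+K$.

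Taking $g=Bh_1$ shows that $T_k\le e+K$. By Lemma 2,
$$\Delta_k(N)\le p^{e+K}.\tag{2}$$
Each coset of $V_e$ meets each residue class modulo $B$ exactly once. So a cell of shape $k$ contains at most $Np^{-e}+1$ of the first $N$ points, and
$$\Delta_k(N)\le Np^{-e}+1.\tag{3}$$
The smaller of these two bounds is $O(\sqrt N)$. Lemma 1 with $M=\lceil\log_pN\rceil$ already gives Hofer's bound $ND_N\ll\sqrt N(\log N)^{t+1}$.

To save two logarithms, we also show that
$$\Delta_k(N)\ll W:=1+\sqrt{Np^{-d}}.\tag{4}$$
If $p^e\le W$, this follows from (2). Otherwise, decrease the $l_j$ one unit at a time until the new degree $e'$ first satisfies $p^{e'}\le W$. Then $p^{e'}\gg W$. A cell of the old shape lies in a cell of the new shape. By (2) for the new shape, its actual and expected numbers of points are both at most $Np^{-d-e'}+p^{e'+K}\ll W$. This proves (4).

Put $e_0=\frac12\log_pN$. Together, (2), (3) and (4) give
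$$\Delta_k(N)\ll1+\sqrt N\min\big(p^{-|e-e_0|},\,p^{-d/2}\big)\le1+\sqrt N\,p^{-|e-e_0|/2}\,p^{-d/4}.$$
For fixed $l_2,\dots,l_t$, distinct values of $l_1$ give distinct integers $e$. So the sum of the last term over $d$ and $l_1$ is $O(\sqrt N)$. Lemma 1 yields
$$ND_N\ll M^{t+1}+\sqrt N\,M^{t-1}\ll\sqrt N(\log N)^{t-1}.\qquad\blacksquare$$

### (c) The lower bound

This is Hofer's argument, included for completeness. The series $L=L_1$ satisfies $L=1/(X+1/(X^2+L))$. In characteristic $2$ this reads $L=X^{-1}+X^{-2}L^2$. Comparing coefficients gives
$$L=\sum_{j\ge0}X^{-a_j},\qquad a_0=1,\quad a_{j+1}=2a_j+2.$$
Take $a=a_j$ and $N=2^{2a+1}$. If $n<N$ and $y_n^{(1)}<2^{-a}$, then $n=\sum_{i=a}^{2a}n_iX^i$, and so
$$[nL]_1=\sum_{i=a}^{2a}n_i[L]_{i+1}=0.$$
Thus the box $[\frac12,1)\times[0,2^{-a})$ contains none of the first $N$ points. Hence $ND_N\ge N2^{-a-1}=\sqrt{N/2}$. $\blacksquare$
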